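# A short proof of the counting theorem for saddle connections modulo $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magee and Rühr counted saddle connections in a homology class modulo $q$, with a power saving that is uniform in $q$. We give a short proof of their theorem. The main step is a general principle: a spectral gap for a unitary representation of the monodromy group of a stratum gives a spectral gap for $\mathrm{SL}_2(\mathbb R)$ on sections of the associated flat bundle. We prove it with the Fourier transform in period coordinates and Hopf's argument.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least $2$, let $\Sigma\subset S$ be finite, and let $\mathrm{PMod}$ be the pure mapping class group of $(S,\Sigma)$. Let $\mathcal M$ be a connected component of a stratum of unit area translation structures on $(S,\Sigma)$, taken modulo $\mathrm{PMod}$. Let $\mu$ be its Masur–Veech probability measure. For a translation structure $\tilde S$ and $\xi\in H_1(S,\Sigma;\mathbb Z/q)$, let $N(\tilde S;L,\xi)$ be the number of directed saddle connections of length at most $L$ in the class $\xi$.

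Put $H=H_1(S;\mathbb Z)$. If $\sigma$ is a difference of two points of $\Sigma$, possibly equal, put
$$
O^\sigma=\begin{cases}\{h\in H_1(S,\Sigma;\mathbb Z):\partial h=\sigma\}&\text{if }\sigma\ne0,\\ \{h\in H: h\text{ is primitive}\}&\text{if }\sigma=0.\end{cases}
$$
Let $O_q^\sigma$ be the reduction of $O^\sigma$ modulo $q$. Every saddle connection with boundary $\sigma$ has its class in $O^\sigma$. Indeed, a closed saddle connection is a simple closed curve with nonzero holonomy, so its class is primitive.

**Theorem 1** (Magee–Rühr). *There are $Q_0\in\mathbb N$, $\eta>0$ and constants $c_\sigma\ge 0$, depending only on $\mathcal M$, with the following property. For $\mu$-almost every point of $\mathcal M$, every $\tilde S$ representing it, every $q>1$ coprime to $Q_0$, every $\sigma$, every $\xi\in O_q^\sigma$ and every $L\ge1$,*
$$
N(\tilde S;L,\xi)=\frac{\pi c_\sigma L^2}{|\mathrm{PMod}\cdot\xi|}+O\big(qL^{2-\eta}\big).
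$$
*The implied constant depends only on the point of $\mathcal M$. We have $c_\sigma>0$ whenever saddle connections with boundary $\sigma$ occur in $\mathcal M$. The same estimate holds for any configuration of homologous saddle connections with boundary $\sigma$, with its Siegel–Veech constant in place of $c_\sigma$.*

This is [MR, Theorem 1.4] together with its refinement [MR, Theorem 3.1], with their exponent $\alpha$ equal to $1$. The dependence of the leading constant on $\sigma$ is suppressed in the notation of their Theorem 1.4, but is present in their Theorem 3.1, from which it is deduced. Our proof also covers $q=1$, where one sums over $\sigma$.

### Previous results

Without the congruence condition, the asymptotic formula is due to Eskin and Masur [EM]. The power saving is due to Nevo, Rühr and Weiss [NRW], who used the spectral gap of Avila, Gouëzel and Yoccoz [AGY].

The only earlier proof of Theorem 1 that I know is the one in [MR]. It obtains a uniform spectral gap for congruence covers by rerunning the argument of Magee [Ma]. That argument uses the zippered rectangle coding and exponential tail estimate of [AGY], Dolgopyat estimates for twisted transfer operators, and a decoupling argument at low frequencies. To apply it, [MR] also needs dimension bounds for representations of the congruence quotients, and a strong approximation theorem for Rauzy–Veech monoids in relative homology, proved in an appendix by Gutiérrez-Romo. The counting step then uses the $L^2$ theorem of Athreya, Cheung and Masur [ACM].

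### What is new

None of the ingredients in the preceding paragraph is used here, and no spectral gap on a stratum is assumed. Instead we prove Theorem 2, which transfers a spectral gap from an arbitrary unitary representation of the monodromy group to $\mathrm{SL}_2(\mathbb R)$. This is a Brooks–Burger principle for strata; compare [Ma, §1.1]. For the trivial representation it reproves the spectral gap of [AGY]. A fixed point argument replaces strong approximation in relative homology, and a single vector-valued Siegel–Veech transform treats all $q$ and $\xi$ at once. Theorem 2 is proved by contradiction, so we give no numerical value for $\eta$.

Several ideas are borrowed. Turning almost invariant vectors into an invariant measure on a projective space is the classical way to prove relative property (T); see [BHV]. We do this with the defect measures of Tartar [T] and Gérard [G]. On closed manifolds, DeWitt and Dolgopyat [DD] obtained essential spectral gaps from expansion on the cotangent bundle. Lemma 3 is a variant of Forni's inequality for the Hodge norm [F]. Counting by circle averages of a triangle follows [EM, NRW].

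## 2. Setting and quoted results

Let $\mathcal T$ be a connected component, lying over $\mathcal M$, of the Teichmüller space of translation structures of arbitrary area. Let $\Gamma\le\mathrm{PMod}$ be its stabilizer. Then $\Gamma$ acts properly discontinuously, and $\mathcal M$ is the quotient of $\mathcal T$ by $\Gamma$ and by scaling.

Put $E=H^1(S,\Sigma;\mathbb R)$. The holonomy of a class $h$ on $z\in\mathcal T$ is $z(h)=(x(h),y(h))$, where $x,y\in E$. The period map $z\mapsto(x,y)\in E\times E$ is a local homeomorphism. A *chart* is an open set on which it is injective, and there we write $z=(x,y)$. The area of $z$ is the cup product $\langle x,y\rangle$.

The actions of $\Gamma$ and $G=\mathrm{SL}_2(\mathbb R)$ commute, and both are linear and volume preserving in period coordinates. Write $K=\{k_\theta\}$ for the rotation group, with its Haar probability measure, and put
$$
a_t(x,y)=(e^tx,e^{-t}y),\qquad A_tf(z)=\int_Kf(a_tkz)\,dk .
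$$
Let $Y\subset\mathcal T$ be the connected open set where the area lies in $(1,2)$. Lebesgue measure on $\Gamma\backslash Y$ is finite (Masur, Veech). We normalize it to have mass one, so that its image in $\mathcal M$ is $\mu$. Fix smooth functions $\phi_j\ge0$, each compactly supported in a chart of $Y$, such that $\sum_j\sum_{\gamma\in\Gamma}\phi_j\circ\gamma=1$.

We quote five results.

**(A)** For each $R$, the number of saddle connections of length at most $R$ belongs to $L^{3/2}(\mu)$. See [EM, Theorem 5.1 and Lemma 5.5], restated in [NRW, §2].

**(B)** There are $t,b>0$ and a $K$-invariant Borel function $u:\mathcal M\to[1,\infty)$, with relatively compact sublevel sets, such that $A_tu\le\frac12u+b$. This is due to Eskin–Masur [EM] and Athreya [At]. It is the case of the empty submanifold in [EMM, Proposition 2.13].

**(C)** The image of $\Gamma$ in $\mathrm{Sp}(H)$ contains the level two congruence subgroup. See [AMY, Theorem 2.9] and [GR, Theorems 1.1 and 1.3, and §6].

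**(D)** Finite index subgroups of $\mathrm{Sp}(H)$ and of $H\rtimes\mathrm{Sp}(H)$ have property (T). See [BHV, Chapter 1] and [Bu].

**(E)** If a unitary representation of $G$ has no almost invariant vectors, there is $\beta\in(0,1)$ such that $|(a_tv,v')|\ll e^{-\beta|t|}\|v\|\|v'\|$ for all $K$-eigenvectors $v,v'$. See [HT, Chapter V], or the proof of [NRW, Theorem 3.2].

Results (A)–(C) are usually stated when all points of $\Sigma$ are zeros. If there are regular marked points, (A) and (B) follow by passing to a characteristic finite cover of the surface ramified over all of $\Sigma$. Result (C) follows because forgetting these points is a fibration with connected fibres.

Now let $\rho$ be a unitary representation of $\Gamma$ on a separable Hilbert space $(V,|\cdot|)$, and let $P$ be the orthogonal projection onto the invariant vectors. A $V$-valued function is *equivariant* if $f(\gamma z)=\rho(\gamma)f(z)$. For such $f$, write $\|f\|_p$ for the norm of $|f|$ in $L^p(\Gamma\backslash Y)$, and put $\bar f=\int_{\Gamma\backslash Y}Pf$. Let $\mathcal H_0$ be the Hilbert space of equivariant, scale invariant functions $f:\mathcal T\to V$ with $\|f\|_2<\infty$ and $\bar f=0$. The group $G$ acts unitarily on $\mathcal H_0$.

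**Theorem 2.** *If $\Gamma$ has no almost invariant vectors in $\ker P$, then $G$ has no almost invariant vectors in $\mathcal H_0$.*

Of the five quoted results, the proof of Theorem 2 uses only (B).

## 3. Two lemmas

The first lemma contains all the hyperbolicity we need. Call $z\in Y$ *recurrent* if $a_tz$ visits some fixed compact subset of $\Gamma\backslash Y$ at arbitrarily large times. Almost every point is recurrent, by Poincaré's theorem.

**Lemma 3.** *There is a continuous $\Gamma$-invariant family of norms $\|\cdot\|_z$ on $E$, with dual norms $\|\cdot\|_z^*$ on $E^*$, such that the following hold for $z=(x,y)\in Y$ and $t>0$.*

1. *For $h\in E^*$ we have $e^{-t}\|h\|^*_z\le\|h\|^*_{a_tz}\le e^t\|h\|^*_z$. The first inequality is strict if $h\ne0$ and $y(h)=0$.*
2. *If $z$ is recurrent, $c\in E$ and $\langle x,c\rangle=0$, then $e^{-t}\|c\|_{a_tz}$ decreases to $0$ as $t\to\infty$.*

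*The same statements hold with $x$ and $y$ exchanged and time reversed.*

*Proof.* A closed $L^4$ one-form $\alpha$ on the flat surface $z$ has local primitives in $W^{1,4}$. By Morrey's inequality these are continuous, including at $\Sigma$, and $\alpha$ has a class $[\alpha]\in E$ that depends continuously on $\alpha$. Define the quotient norm
$$
\|c\|_z=\min\{\|\alpha\|_{L^4(z)}:[\alpha]=c\}.
$$
The minimum exists by reflexivity. The family is $\Gamma$-invariant. It is continuous because nearby surfaces are related by piecewise affine maps with derivative close to the identity.

Write a minimizer as $\alpha=\alpha_1\,ds_1+\alpha_2\,ds_2$ in flat coordinates. On $a_{\pm t}z$ its pointwise norm is $(e^{\mp2t}\alpha_1^2+e^{\pm2t}\alpha_2^2)^{1/2}$, and the area form is unchanged. Hence
$$
\|c\|_{a_{\pm t}z}\le e^t\|c\|_z. \tag{1}
$$
Equality for $a_t$ forces $\alpha_1=0$. In that case closedness gives $\partial_1\alpha_2=0$. Minimality gives $\int\alpha_2^3\,\partial_2\varphi=0$ for all $\varphi\in C_c^\infty(S\setminus\Sigma)$, that is, $\partial_2(\alpha_2^3)=0$. So $\alpha_2$ is locally independent of each coordinate, and is therefore constant. This proves
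$$
\|c\|_{a_tz}<e^t\|c\|_z\quad\text{unless }c\in\mathbb Ry. \tag{2}
$$

The weak inequalities in part 1 are dual to (1). For the strict one, choose $c$ with $\|c\|_z=1$ and $c(h)=\|h\|_z^*$. Then $c\notin\mathbb Ry$, and (2) gives $\|h\|^*_{a_tz}\ge c(h)/\|c\|_{a_tz}>e^{-t}\|h\|_z^*$.

In part 2, the function is nonincreasing by (1). The condition $\langle x,c\rangle=0$ is preserved by the flow, and it excludes nonzero multiples of $y$. By (2) and compactness, the function shrinks by a fixed factor during the unit time after each visit to the compact set. The last assertion follows by symmetry. $\square$

The second lemma is the construction of [T, G]. We include the proof because we need a version for infinite dimensional $V$. In this section and the next, limits in $n$ are taken along a fixed nonprincipal ultrafilter, so every bounded numerical sequence has a limit. Let $\mathbb S$ be the sphere of rays in $(\mathbb R^d)^*$. We regard functions on $\mathbb S$ as homogeneous functions of degree zero, and we normalize the Fourier transform to be unitary.

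**Lemma 4.** *Let $U\subset\mathbb R^d$ be open, and let $(f_n)$ be bounded in $L^2_{\rm loc}(U;V)$. There is a unique Radon measure $\nu$ on $U\times\mathbb S$ such that*
$$
\int|\phi(z)|^2b(\zeta)\,d\nu=\lim_{R\to\infty}\lim_n\int_{|\zeta|>R}b(\zeta)\,|\widehat{\phi f_n}(\zeta)|^2\,d\zeta \tag{3}
$$
*for all $\phi\in C_c(U)$ and $b\in C(\mathbb S)$. If $Z$ is a smooth real vector field and the derivatives $Zf_n$ are bounded in $L^2_{\rm loc}$, then $\zeta(Z(z))=0$ for $\nu$-almost every $(z,\zeta)$.*

*Proof.* Put
$$
B(\phi,\psi;b)=\lim_{R\to\infty}\lim_n\int_{|\zeta|>R}b\cdot\big(\widehat{\phi f_n},\widehat{\psi f_n}\big)_V\,d\zeta .
$$
When $\phi=\psi$ and $b\ge0$, monotonicity shows that the limit exists. It also shows that the balls $|\zeta|\le R$ can be replaced by their images under any fixed invertible affine map. Both facts extend to general $\phi,\psi,b$ by linearity and polarization. By Plancherel, $|B|\ll\|\phi\|_\infty\|\psi\|_\infty\|b\|_\infty$ when the supports lie in a fixed compact set.

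Multiplication by a character $\chi$ of $\mathbb R^d$ translates Fourier transforms by a fixed $\zeta_0$, and $b(\zeta+\zeta_0)-b(\zeta)\to0$ as $\zeta\to\infty$. Thus $B(\chi\phi,\chi\psi;b)=B(\phi,\psi;b)$, or equivalently
$$
B(\chi\phi,\psi;b)=B(\phi,\bar\chi\psi;b).
$$
By Stone–Weierstrass, this last identity holds for every continuous function $\chi$. Consequently $B(\phi,\psi;b)$ depends only on $\phi\bar\psi$ and $b$.

We obtain a bilinear form on $C_c(U)\times C(\mathbb S)$ that is nonnegative on pairs of nonnegative functions. Its linear extension to $C_c(U)\otimes C(\mathbb S)$ is positive, as one sees by using a fine partition of unity on $\mathbb S$. The Riesz representation theorem now gives a unique $\nu$ with $B(\phi,\psi;b)=\int\phi\bar\psi b\,d\nu$.

Finally, let $Z=\sum Z_i\partial_i$ and $\phi\in C_c^\infty(U)$. The functions
$$
\sum_i\partial_i(Z_i\phi f_n)=\phi\,Zf_n+\operatorname{div}(\phi Z)f_n
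$$
are bounded in $L^2$. Hence
$$
\int_{|\zeta|>R}\Big|\sum_i\frac{\zeta_i}{|\zeta|}\,\widehat{Z_i\phi f_n}\Big|^2d\zeta\ll R^{-2}.
$$
Expanding the square and taking limits gives $\int|\phi|^2\,\zeta(Z)^2|\zeta|^{-2}\,d\nu=0$. $\square$

## 4. Proof of Theorem 2

Suppose that $f_n\in\mathcal H_0$ are unit vectors with $\|f_n\circ g-f_n\|_2\to0$, uniformly for $g$ in compact sets. We show that their mass cannot go to high frequencies, cannot stay at bounded frequencies, and cannot all leave compact sets.

Replace $f_n$ by $\int_0^1f_n\circ a_s\,ds$ and renormalize. This changes $f_n$ by $o(1)$, and makes its derivative along the flow $a_t$ bounded in $L^2$. Scale invariance gives
$$
f_n(x,e^{-2t}y)=f_n(a_t(x,y)). \tag{4}
$$
So $Zf_n$ is bounded in $L^2_{\rm loc}$, where $Z$ is the vector field $Z(x,y)=(0,y)$.

### Step 1. There is no mass at high frequencies

Apply Lemma 4 in each chart of $Y$. The measures agree on overlaps, so they define a measure $\nu$ on $Y\times\mathbb S$. Write covectors as $\zeta=(\zeta_1,\zeta_2)\in E^*\times E^*$. By Lemma 4, $y(\zeta_2)=0$ for $\nu$-almost every $(z,\zeta)$.

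Let $\Gamma$ and $G$ act on covectors by inverse transpose. A linear change of variables in (3) shows that composing the $f_n$ with an element of either group pulls back $\nu$ by that element. But $f_n\circ\gamma=\rho(\gamma)f_n$ with $\rho(\gamma)$ unitary, and $f_n\circ g-f_n\to0$. So $\nu$ is invariant under both groups. It therefore descends to a $G$-invariant measure on $\Gamma\backslash(Y\times\mathbb S)$, whose total mass is
$$
\sum_j\int\phi_j\,d\nu\le\sum_j\lim_n\int\phi_j|f_n|^2\le1 .
$$

On this quotient consider the bounded function
$$
\tau(z,\zeta)=\arctan\big(\|\zeta_2\|_z^*/\|\zeta_1\|_z^*\big)\in[0,\pi/2].
$$
The element $a_1$ sends $(\zeta_1,\zeta_2)$ to $(e^{-1}\zeta_1,e\zeta_2)$. By Lemma 3(1), $\tau\circ a_1\ge\tau$, with strict inequality when $\zeta_1\neq 0$, $\zeta_2\ne0$ and $y(\zeta_2)=0$. Since $\tau\circ a_1$ and $\tau$ have the same integral, $\nu$ is carried by $\{\zeta_1=0\}\cup\{\zeta_2=0\}$.

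This set is disjoint from its image under the rotation $k_{\pi/4}$. Hence $\nu=0$. In other words, for every continuous $\phi$ compactly supported in a chart of $Y$,
$$
\lim_{R\to\infty}\lim_n\int_{|\zeta|>R}|\widehat{\phi f_n}|^2\,d\zeta=0. \tag{5}
$$

### Step 2. Lipschitz approximation

Let $d$ be the $\Gamma$-invariant path metric on $Y$ in which a tangent vector $(c,c')$ at $z$ has length $\|c\|_z+\|c'\|_z$. We claim that for each $\varepsilon>0$ there are a constant $M$ and equivariant functions $\tilde f_n$ on $Y$ such that
$$
\lim_n\|f_n-\tilde f_n\|_1\le\varepsilon,\qquad|\tilde f_n(z)-\tilde f_n(z')|\le M\min\{1,d(z,z')\}. \tag{6}
$$

We have $f_n=\sum_j\sum_\gamma\rho(\gamma)^{-1}(\phi_jf_n)\circ\gamma$. By Cauchy–Schwarz, if $J$ is large then the terms with $j>J$ contribute at most $\varepsilon/2$ in the norm $\|\cdot\|_1$, for all $n$. Put
$$
\tilde f_n=\sum_{j\le J}\sum_\gamma\rho(\gamma)^{-1}\big((\phi_jf_n)*\kappa\big)\circ\gamma ,
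$$
where $\kappa$ is a smooth probability density supported close to $0$. By (5) and Plancherel, the first part of (6) holds once the support of $\kappa$ is small enough. The convolutions are bounded in $C^1$ uniformly in $n$. They are supported in fixed compact sets whose $\Gamma$-translates have bounded overlap. This gives the second part.

### Step 3. Hopf's argument

We show that there is a bounded sequence $v_n\in V$ with
$$
f_n-v_n\to0\quad\text{in }L^1_{\rm loc}(Y;V). \tag{7}
$$
Around any given point of $Y$, take a chart $U_1\times U_2$ that is a product of small balls. Choose $x,x'\in U_1$ and $y,y'\in U_2$ independently and uniformly at random. Put
$$
\lambda=\frac{\langle x,y\rangle}{\langle x,y'\rangle},\qquad c=\lambda y'-y,\qquad z_s=(x,y+sc)\quad(0\le s\le1).
$$
Then $\langle x,c\rangle=0$. If the balls are small, all the points $z_s$ lie in a compact subset of a larger chart of $Y$.

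The map $(x,y,y')\mapsto z_s$ sends $(x,y,y)$ to $(x,y)$, so it is a submersion near $\{y=y'\}$. The map $(x,y,y')\mapsto(x,y',\lambda)$ is also a submersion. Thus, for small balls, each $z_s$ and the triple $(x,y',\lambda)$ have bounded, compactly supported densities.

By Fubini, almost surely $z_s$ is recurrent for almost every $s$. Lemma 3(2) then gives, almost surely,
$$
d(a_tz_0,a_tz_1)\le\int_0^1e^{-t}\|c\|_{a_tz_s}\,ds\longrightarrow0\qquad(t\to\infty).
$$
For $i=0,1$, compare $f_n(z_i)$ first with $f_n(a_tz_i)$ and then with $\tilde f_n(a_tz_i)$. Since $a_t$ preserves the measure on $\Gamma\backslash Y$, we get
$$
\mathbb E|f_n(z_0)-f_n(z_1)|\le C\|f_n\circ a_t-f_n\|_1+C\|f_n-\tilde f_n\|_1+M\,\mathbb E\min\{1,d(a_tz_0,a_tz_1)\},
$$
where $C$ is independent of $n$, $t$ and $\varepsilon$. Take the limit in $n$, then let $t\to\infty$, then let $\varepsilon\to0$. This gives $\mathbb E|f_n(x,y)-f_n(x,\lambda y')|\to0$.

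By (4), almost invariance, and the bounded density of $(x,y',\lambda)$, we also have $\mathbb E|f_n(x,\lambda y')-f_n(x,y')|\to0$. Hence $\mathbb E|f_n(x,y)-f_n(x,y')|\to0$. The same argument with the coordinates exchanged and time reversed gives $\mathbb E|f_n(x,y')-f_n(x',y')|\to0$. Therefore
$$
\mathbb E|f_n(x,y)-f_n(x',y')|\to0 .
$$
So $f_n$ minus its average over $U_1\times U_2$ tends to $0$ in $L^1(U_1\times U_2)$. These averages are bounded, and the averages over two overlapping charts differ by $o(1)$. Since $Y$ is connected, (7) follows.

### Step 4. The contradiction

Equivariance and (7) give $\rho(\gamma)v_n-v_n\to0$ for every $\gamma\in\Gamma$. By the hypothesis on $\rho$, this implies $v_n-Pv_n\to0$.

On the probability space $\Gamma\backslash Y$, the functions $Pf_n-Pv_n$ are bounded in $L^2$ and tend to $0$ in $L^1_{\rm loc}$. So they tend to $0$ in $L^1$. Since $\bar f_n=0$, we get $Pv_n\to0$.

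Thus $v_n\to0$, and $f_n\to0$ in $L^1_{\rm loc}$. Each $\widehat{\phi f_n}$ therefore tends to $0$ uniformly. Together with (5), this gives $f_n\to0$ in $L^2_{\rm loc}$. With $u$ as in (B), it follows that $\int|f_n|^2u^{-1}\,d\mu\to0$.

Take $t,b$ as in (B), and let $p$ be the law of $ka_tk'$ for independent uniform $k,k'\in K$. It is invariant under inversion, because $a_{-t}$ is conjugate to $a_t$ by a rotation. We have
$$
2|f_n(z)||f_n(gz)|\le|f_n(z)|^2\frac{u(gz)}{u(z)}+|f_n(gz)|^2\frac{u(z)}{u(gz)},
$$
and the two terms on the right have the same integral against $\mu\times p$. Hence
$$
\iint|f_n(z)||f_n(gz)|\,d\mu\,dp\le\int|f_n|^2\,\frac{A_tu}{u}\,d\mu\le\frac12+b\int\frac{|f_n|^2}{u}\,d\mu .
$$
The left side tends to $1$ by almost invariance, and the right side tends to $\frac12$. This contradiction proves Theorem 2. $\square$

## 5. The monodromy group

There are finitely many $\sigma$, so it suffices to prove Theorem 1 for each of them. Fix $\sigma$ and write $O=O^\sigma$ and $O_q=O_q^\sigma$.

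**Lemma 5.** *The action of $\Gamma$ on $O$ factors through a quotient $\Lambda$ with property (T). There is an even integer $Q_0$ such that $\Gamma$ is transitive on $O_q$ for every $q$ coprime to $Q_0$. For these $q$, we have $\mathrm{PMod}\cdot\xi=O_q$ for every $\xi\in O_q$.*

*Proof.* The last assertion follows from transitivity, since $\mathrm{PMod}$ preserves $O$.

Suppose $\sigma=0$. Let $\Lambda$ be the image of $\Gamma$ in $\mathrm{Sp}(H)$. It has property (T) by (C) and (D). The group $\mathrm{Sp}(H)$ is transitive on $O$ and is generated by transvections. If $q$ is odd, a transvection $T$ is congruent modulo $q$ to $T^{q+1}$, which lies in $\Lambda$ by (C). So we can take $Q_0=2$.

Suppose $\sigma\ne0$. Then $O$ is a coset of $H$, on which $\Gamma$ acts by affine maps. Choose an origin, let $\Lambda\le H\rtimes\mathrm{Sp}(H)$ be the image of $\Gamma$, and let $\Lambda_0=\Lambda\cap H$ be its group of translations. The linear parts of $\Lambda$ preserve $\Lambda_0$, and by (C) they act irreducibly on $H\otimes\mathbb Q$. So $\Lambda_0$ is either zero or of finite index in $H$. This dichotomy also appears in [MR]. We rule out the first case.

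If $\Lambda_0=0$, then $\Lambda$ embeds in $\mathrm{Sp}(H)$. By (C) it has an element with linear part $-I$, and this element is central. It has a unique fixed point $h_0$ in the real affine space spanned by $O$, so all of $\Gamma$ fixes $h_0$. Then $z\mapsto z(h_0)$, on surfaces of unit area, defines a $G$-equivariant map $\mathcal M\to\mathbb R^2$. It is nonzero almost everywhere, since $\partial h_0=\sigma$ implies $h_0\ne0$. But $\mathbb R^2\setminus\{0\}$ carries no $G$-invariant probability measure, a contradiction.

So $\Lambda_0$ has finite index in $H$. By (C) and (D), $\Lambda$ has property (T). Take $Q_0=2[H:\Lambda_0]$. For $q$ coprime to $Q_0$, the group $\Lambda_0$ surjects onto $H/qH$, and hence is transitive on $O_q$. $\square$

## 6. Proof of Theorem 1

### One transform for all moduli

Let $q$ range over the positive integers coprime to $Q_0$, and put
$$
V=\bigoplus_q\ell^2(O_q),\qquad w(h)=\big(q^{-1}\mathbf 1_{\{h\bmod q\}}\big)_q\in V\quad(h\in O).
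$$
Let $\rho$ be the permutation representation of $\Gamma$ on $V$. Then $|w(h)|\le2$ and $w(\gamma h)=\rho(\gamma)w(h)$. By Lemma 5, $\rho$ satisfies the hypothesis of Theorem 2, so (E) applies to $\mathcal H_0$. By transitivity, for every $h\in O$,
$$
Pw(h)=w_0:=\big(q^{-1}|O_q|^{-1}\mathbf 1_{O_q}\big)_q .
$$

Let $m(z,h)$ be the number of saddle connections on $z$ in the class $h\in O$. For a bounded Borel set $B\subset\mathbb R^2$ and a surface $z$ of unit area, put
$$
N_B(z)=\sum_{h\in O:\ z(h)\in B}m(z,h),\qquad F_B(z)=\sum_{h\in O:\ z(h)\in B}m(z,h)\,w(h).
$$
Extend these functions by scale invariance. Then $F_B$ is equivariant, $F_B\circ g=F_{g^{-1}B}$, and $\|F_B\|_{3/2}<\infty$ by (A).

The measure $B\mapsto\int N_B\,d\mu$ is locally finite, is $G$-invariant, and has no atom at $0$. So it is a multiple $c_\sigma|B|$ of Lebesgue measure. This is the Siegel–Veech formula [V]. A saddle connection persists on nearby surfaces, so $c_\sigma>0$ if one with boundary $\sigma$ occurs. The formula gives
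$$
\overline{F_B}=c_\sigma|B|\,w_0,\qquad\|F_B-F_{B'}\|_1\le2c_\sigma\,|B\triangle B'| . \tag{8}
$$

### An estimate in mean

Let $W$ be the triangle with vertices $(0,0)$ and $(\pm1,1)$, which has area one. Put $F=F_W$, so that $\bar F=c_\sigma w_0$. For $0<\delta\le1$, truncate and smooth $F$:
$$
F'=F\cdot\mathbf 1_{\{|F|\le\delta^{-2}\}},\qquad F''=\frac1\delta\int_0^\delta F'\circ k_\theta\,d\theta .
$$
We have $\|F-F'\|_1\le\delta\|F\|_{3/2}^{3/2}$, and $\|F-F\circ k_\theta\|_1\ll|\theta|$ by (8). Hence $\|F-F''\|_1\ll\delta$.

Smoothing multiplies the $j$-th $K$-Fourier component by a scalar of size $O\big(\delta^{-1}(1+|j|)^{-1}\big)$. By Cauchy–Schwarz, the norms of the components of $F''-\overline{F''}\in\mathcal H_0$ therefore have sum $O(\delta^{-1}\|F'\|_2)=O(\delta^{-3})$. Since $A_tf$ is the projection of $f\circ a_t$ onto the $K$-invariant vectors, (E) gives
$$
\|A_tF''-\overline{F''}\|_2\ll\delta^{-3}e^{-\beta t}\qquad(t\ge0).
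$$
Both $A_t$ and $f\mapsto\bar f$ are contractions for $\|\cdot\|_1$. Writing $L=e^t$ and taking $\delta=L^{-\beta/4}$, we obtain
$$
\|A_tF-c_\sigma w_0\|_1\ll L^{-\beta/4}. \tag{9}
$$

Let $B_L$ be the closed disc of radius $L$ about the origin. Let $D_L\subset B_L$ be the sector of half-angle $L^{-2}$ about the positive vertical axis. Then
$$
A_0F_{D_L}=\frac{F_{B_L}}{\pi L^2},\qquad A_0F_{a_{-t}W}=A_tF .
$$
The sets $D_L$ and $a_{-t}W$ both have area one, and both contain the sector of radius $L$ and half-angle $\arctan L^{-2}$ about that axis. So their symmetric difference has area $O(L^{-4})$. By (8) and (9),
$$
\Big\|\frac{F_{B_L}}{\pi L^2}-c_\sigma w_0\Big\|_1\ll L^{-\beta/4}\qquad(L\ge1). \tag{10}
$$

### The pointwise estimate

Put $\eta=\beta/12$ and $L_n=n^{1/\eta}$. At $L=L_n$ the right side of (10) is $n^{-3}$. So the function
$$
C(z)=\sum_{n\ge1}n\,\Big|\frac{F_{B_{L_n}}(z)}{\pi L_n^2}-c_\sigma w_0\Big|
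$$
is integrable on $\mathcal M$, and hence finite almost everywhere.

Let $q>1$ be coprime to $Q_0$, and let $\xi\in O_q$. Since $q\ge3$, the boundary of a saddle connection is determined by its reduction modulo $q$. Therefore the $(q,\xi)$ coordinate of $F_{B_L}(z)$ is $q^{-1}N(z;L,\xi)$. Reading off this coordinate gives, for all $n$, $q$ and $\xi$ simultaneously,
$$
\Big|N(z;L_n,\xi)-\frac{\pi c_\sigma L_n^2}{|O_q|}\Big|\le\pi C(z)\,q\,\frac{L_n^2}{n}=\pi C(z)\,q\,L_n^{2-\eta}.
$$
The count is nondecreasing in $L$, and $L_{n+1}^2-L_n^2\ll L_n^{2-\eta}$. So the estimate extends to all $L\ge1$, with error $O\big((1+C(z))\,qL^{2-\eta}\big)$. By Lemma 5, $|O_q|=|\mathrm{PMod}\cdot\xi|$.

Any $\tilde S$ representing the same point of $\mathcal M$ differs from $z$ by a mapping class, which only permutes $O_q$. This proves the theorem for saddle connections.

For a configuration, let $m(z,h)$ be $1$ if some tuple of that type on $z$ has class $h$, and $0$ otherwise. This function is again $G$-invariant, $\Gamma$-equivariant, and at most the number of saddle connections in the class $h$. So the argument of this section applies unchanged. Holonomy is injective on $H_1(S,\Sigma;\mathbb Z)$ for almost every $z$, so the resulting count is the count of holonomy vectors used in [MR, Theorem 3.1]. $\square$

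## References

[At] J. Athreya, *Quantitative recurrence and large deviations for Teichmüller geodesic flow*, Geom. Dedicata 119 (2006).

[ACM] J. Athreya, Y. Cheung, H. Masur, *Siegel–Veech transforms are in $L^2$*, J. Mod. Dyn. 14 (2019).

[AGY] A. Avila, S. Gouëzel, J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006).

[AMY] A. Avila, C. Matheus, J.-C. Yoccoz, *Zorich conjecture for hyperelliptic Rauzy–Veech groups*, Math. Ann. 370 (2018); arXiv:1606.01227.

[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[Bu] M. Burger, *Kazhdan constants for $\mathrm{SL}(3,\mathbb Z)$*, J. reine angew. Math. 413 (1991).

[DD] J. DeWitt, D. Dolgopyat, *Conservative coexpanding on average diffeomorphisms*, arXiv:2503.06855.

[EM] A. Eskin, H. Masur, *Asymptotic formulas on flat surfaces*, Ergodic Theory Dynam. Systems 21 (2001).

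[EMM] A. Eskin, M. Mirzakhani, A. Mohammadi, *Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\mathbb R)$ action on moduli space*, Ann. of Math. 182 (2015); arXiv:1305.3015.

[F] G. Forni, *Deviation of ergodic averages for area-preserving flows on surfaces of higher genus*, Ann. of Math. 155 (2002).

[G] P. Gérard, *Microlocal defect measures*, Comm. Partial Differential Equations 16 (1991).

[GR] R. Gutiérrez-Romo, *Classification of Rauzy–Veech groups: proof of the Zorich conjecture*, Invent. Math. 215 (2019); arXiv:1706.04923.

[HT] R. Howe, E. C. Tan, *Non-Abelian Harmonic Analysis*, Springer, 1992.

[Ma] M. Magee, *On Selberg's eigenvalue conjecture for moduli spaces of abelian differentials*, Compos. Math. 155 (2019); arXiv:1609.05500.

[MR] M. Magee, R. Rühr, *Counting saddle connections in a homology class modulo $q$*, with an appendix by R. Gutiérrez-Romo, J. Mod. Dyn. 15 (2019); arXiv:1809.00579.

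[NRW] A. Nevo, R. Rühr, B. Weiss, *Effective counting on translation surfaces*, Adv. Math. 360 (2020); arXiv:1708.06263.

[T] L. Tartar, *H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[V] W. Veech, *Siegel measures*, Ann. of Math. 148 (1998).
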